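\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\Lc}{\mathcal L}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the superdiffusion transition]{A short proof of the superdiffusion transition for a phonon Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the phonon Boltzmann equation of a noisy harmonic chain in a magnetic field of intensity $BN^{-\delta}$, at space scale $N$. Cane \cite{C22} showed that its hydrodynamic limit is a $3/4$-fractional diffusion for $\delta>1/2$, a $5/6$-fractional diffusion for $\delta<1/2$, and is governed by an interpolating L\'evy process for $\delta=1/2$. We give an elementary proof. The variance of a Poisson variable bounds the time derivative of the solution. This forces local equilibrium at every nonzero wave number, and the problem reduces to a scalar linear differential equation. The resulting estimate is uniform over bounded fields. It gives both the convergence of the phonon position and the hydrodynamic limit, the latter in a pointwise form. We also write the interpolating exponent explicitly.
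\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In one dimensional chains of oscillators with several conservation laws, energy is expected to spread faster than diffusively. Harmonic chains perturbed by a conservative noise are among the few models where this can be proved. When the noise is weak, the energy density of the normal modes, or phonons, solves a linear Boltzmann equation \cite{BOS10,SSS19}. Phonons with a small wave number are rarely scattered, and their long flights produce a nonlocal equation at large scales. This note is about the passage from the Boltzmann equation to the nonlocal one.

\subsection*{Case without magnetic field}
Jara, Komorowski and Olla \cite{JKO09} obtained a $3/4$-fractional diffusion from stable limit theorems for Markov chains. Basile and Bovier \cite{BB10} gave another proof of the stable limit, by point processes, with convergence of paths. Fractional limits of kinetic equations were derived analytically by Mellet, Mischler and Mouhot \cite{MMM11}, with the Laplace--Fourier transform, and by Mellet \cite{M10}, with a well chosen test function. See also \cite{BMP11} for degenerate collision frequencies and \cite{BM22} for a quantitative spectral approach.

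\subsection*{Case with a magnetic field}
For charged particles in a fixed field, Saito, Sasada and Suda \cite{SSS19} found the exponent $5/6$. Cane \cite{C22} let the field vanish like $N^{-\delta}$ and located the transition at $\delta=1/2$. His result has two parts. The rescaled position of a phonon, started from any nonzero wave number, converges to a L\'evy process \cite[Theorem 5.7]{C22}. The rescaled solution of the Boltzmann equation converges at each time and position, in $\mathbb L^1$ of the wave number \cite[Theorem 5.9]{C22}.

\subsection*{Contribution}
We prove both parts, for all $\delta\ge0$, from a single inequality (Theorem \ref{thm_estimate}) whose proof takes about a page.

The arguments of \cite{MMM11,M10} are short, but they obtain local equilibrium from a dissipation bound integrated in time, and their conclusion is weak convergence. The theorems of \cite{C22} concern a fixed time, and the first one a fixed initial wave number. Our observation is that the time derivative of a long wavelength solution is small \emph{in the supremum norm}, simply because the collision rate is bounded above. The equation then says that the collision term is small at every point, and this is local equilibrium. As a result we need no limit theorem for heavy tailed sums, no random time change, no ergodic theorem, no Laplace inversion and no compactness argument.

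The tools are not ours. Running a jump process with a Poisson clock goes back to Jensen \cite{J53}, and the use of the Poisson variance is that of Chernoff's $\sqrt n$ lemma \cite{Ch68}. Ca\~nizo, Mischler and Tassi \cite{CMT26} recently combined the same representation with concentration inequalities, for equations with constant collision frequency. Our weight $h$ is the Fourier form of the test function of \cite{M10}, and our rate $\Phi_B$ is the analogue of the symbol of \cite{MMM11}. As in \cite{SSS19,C22}, we use that the scattering kernel is a product.

Some numerical constants printed in \cite{C22} need a correction, which is given in Remark \ref{rmk_constants}. The derivation of the Boltzmann equation from the chain \cite[Theorem 5.1]{C22} is a separate result, which we neither use nor reprove.

\subsection*{Structure of the paper}
Sec.\;\ref{sec_notations} and Sec.\;\ref{sec_dynamics} set up the notations and the model. Sec.\;\ref{sec_previous} describes the existing proof. The results are stated in Sec.\;\ref{sec_results} and the theorems are proved in Sec.\;\ref{sec_proofs}. Appendix \ref{app_rate} computes the asymptotics of one explicit integral. Appendix \ref{app_levy} identifies the L\'evy measures.

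\section{Notations}
\label{sec_notations}
We write $\T=[-\frac12,\frac12[$ and $\ii=\sqrt{-1}$. A phonon is a point $x=(k,i)$ of $E=(\T\setminus\{0\})\times\{1,2\}$. Functions on $E$ are Borel and complex valued, and
\[
\av{\phi}=\frac12\sum_{i=1}^2\int_\T\phi(k,i)\,dk\ .
\]
The Fourier transform in the space variable is $\widehat f(\xi)=\int_\R e^{-\ii\xi u}f(u)\,du$. The noise intensity $\gamma>0$ and the time $T>0$ are fixed. The field $B$ is positive; changing its sign only exchanges the two values of $i$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $\gamma$ and on an \emph{upper} bound for the field.

\section{Phonon dynamics}
\label{sec_dynamics}
\subsection{Boltzmann equation}
For $k$ in $\T$ let
\begin{equation}
\label{def_omega}
s=2\sin(\pi k)\ ,\qquad \Omega=\sqrt{s^2+B^2/4}\ ,\qquad \omega_1=\Omega+\frac B2\ ,\qquad\omega_2=\Omega-\frac B2\ ,
\end{equation}
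so that $\omega_1+\omega_2=2\Omega$ and $\omega_1\omega_2=s^2$. Put $\theta_i^2=\omega_i/(2\Omega)$. The equation studied in \cite{SSS19,C22} is
\begin{equation}
\label{boltzmann}
\partial_tf+c\,\partial_uf=\Lc f\ ,\qquad c=\frac1{2\pi}\frac{d\Omega}{dk}=\frac{s\cos(\pi k)}{\Omega}\ ,
\end{equation}
for $f=f(t,u,k,i)$, where
\[
\Lc\phi(k,i)=16\gamma\sum_{j=1}^2\int_\T\theta_i^2(k)\sin^2(\pi k)\,\theta_j^2(k')\sin^2(\pi k')\,\big[\phi(k',j)-\phi(k,i)\big]\,dk'\ .
\]
Define the collision rate $r(k,i)=\gamma s^2\omega_i/\Omega$. Then $\av r=2\gamma$ and
\[
\Lc\phi=r\,(\Pi\phi-\phi)\ ,\qquad\text{where}\quad \Pi\phi=\av{r\phi}/\av r\ .
\]
The function $c$ is odd in $k$, the function $r$ is even in $k$, and
\begin{equation}
\label{bounds}
|c|\le1\ ,\qquad k^4\lesssim r\le8\gamma\ .
\end{equation}
Indeed $s^2/(2\Omega)\le\omega_i\le2\Omega$ and $4|k|\le|s|\le2$.

\subsection{Jump process}
By Eq.\;\eqref{bounds}, $Q=\mathrm{Id}+\Lc/(8\gamma)$ is a Markov kernel. Let $(Y_n)_{n\ge0}$ be a Markov chain with kernel $Q$, started from $x$ under $\PP_x$, and let $M$ be an independent Poisson process of rate $8\gamma$. Then $X(t)=Y_{M(t)}$ is the jump process with generator $\Lc$. We set
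\[
Z_B(t)=-\int_0^tc(X(\sigma))\,d\sigma\ .
\]
The solution of Eq.\;\eqref{boltzmann} with initial datum $f^0$ is
\begin{equation}
\label{dynkin}
f(t,u,x)=\E_x\big[f^0(u+Z_B(t),X(t))\big]\ .
\end{equation}
For $p$ in $\R$ and $\phi$ bounded, let
\[
S^{B,p}_t\phi(x)=\E_x\big[e^{\ii pZ_B(t)}\phi(X(t))\big]\ .
\]
By the Markov property this is a semigroup of contractions for the supremum norm. Considering the events $M(t)=0$ and $M(t)=1$ gives $S_t^{B,p}=\mathrm{Id}+t(\Lc-\ii pc)+O(t^2)$ in operator norm as $t\to0$. Hence $g(t)=S_t^{B,p}\phi$ is continuously differentiable in $t$ for the supremum norm, and
\begin{equation}
\label{eq_g}
\partial_tg=r\,\Pi g-(r+\ii pc)\,g\ ,\qquad g(0)=\phi\ .
\end{equation}

\section{Review of previous results}
\label{sec_previous}
Let $B>0$ and $\delta\ge0$. The scaling found in \cite{C22} is
\[
B_N=BN^{-\delta}\ ,\qquad \beta_\delta=\frac32\quad\text{if }\delta\ge\frac12\ ,\qquad\beta_\delta=\frac{5-\delta}3\quad\text{if }\delta<\frac12\ ,
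\]
with space multiplied by $N$ and time by $N^{\beta_\delta}$. The case $\delta=0$ is that of \cite{SSS19}.

The proof in \cite{C22} follows \cite{JKO09} and has four stages. The tails of the flight lengths are computed in each regime, through implicitly defined functions. A limit theorem for arrays, adapted from \cite{DR78}, is applied to the sum of the flights. A law of large numbers for the waiting times and Skorokhod's representation then bring the result back to continuous time. Finally the position is decoupled from the wave number by a version, uniform in $N$, of Komorowski's rate of convergence to equilibrium \cite{K14}. None of these results is used below.

\section{Statement of the results}
\label{sec_results}
\subsection{Decay rates}
We shall see that the Fourier mode $p$ decays at the rate
\begin{equation}
\label{def_Phi}
\Phi_B(p)=\av{\frac{r\,p^2c^2}{r^2+p^2c^2}}\ge0\ .
\end{equation}
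To describe it for small $p$, put $\Psi_B(0)=0$ and, for $p\neq0$ and $b\ge0$,
\begin{equation}
\label{def_Psi}
\Psi_B(p)=\frac{|p|^{3/2}}{\sqrt\gamma}\,F\Big(B\sqrt{\gamma/|p|}\Big)\ ,\qquad F(b)=\frac1\pi\int_0^\infty\frac{y^2(1+y^4)}{(1+y^4)^2+b^2y^2}\,dy\ .
\end{equation}

\begin{proposition}
\label{prop_rate}
The following properties hold.
\begin{itemize}
\item[i)] $|\Phi_B(p)-\Psi_B(p)|\le p^2/(\pi\gamma)$ for all $B>0$ and $p$ in $\R$.
\item[ii)] $F(b)\to1/\sqrt8$ as $b\to0$, and $b^{1/3}F(b)\to1/3$ as $b\to\infty$.
\item[iii)] For every $\xi$ in $\R$,
\[
\lim_{N\to\infty}N^{\beta_\delta}\Phi_{B_N}(\xi/N)=\psi_\delta(\xi):=
\begin{cases}
(8\gamma)^{-1/2}|\xi|^{3/2}&\text{if }\delta>\frac12\ ,\\[2pt]
\Psi_B(\xi)&\text{if }\delta=\frac12\ ,\\[2pt]
\frac13\gamma^{-2/3}B^{-1/3}|\xi|^{5/3}&\text{if }\delta<\frac12\ .
\end{cases}
\]
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix \ref{app_rate}.
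\end{proof}

\begin{proposition}
\label{prop_levy}
We have $\psi_\delta(\xi)=\int_\R(1-\cos\xi z)\,d\nu_\delta(z)$, where $\nu_\delta$ is the symmetric L\'evy measure given in Eq.\;\eqref{def_nu}.
\end{proposition}
\begin{proof}
See Appendix \ref{app_levy}.
\end{proof}

Let $Z^\delta$ be the L\'evy process with $\E[e^{\ii\xi Z^\delta(t)}]=e^{-t\psi_\delta(\xi)}$. Its generator $\mathfrak L_\delta$ is the Fourier multiplier $-\psi_\delta$. It is a multiple of $-(-\Delta)^{3/4}$ for $\delta>\frac12$, and of $-(-\Delta)^{5/6}$ for $\delta<\frac12$.

\subsection{Transition in the hydrodynamic time scale}
Our main estimate involves no scaling and does not distinguish between the regimes.

\begin{thm}
\label{thm_estimate}
For all $t>0$, $p$ in $\R$, $(k,i)$ in $E$ and all $\phi$ with $|\phi|\le1$,
\[
\Big|S_t^{B,p}\phi(k,i)-e^{-t\Phi_B(p)}\av\phi\Big|\lesssim\frac{t^{-1/8}+|p|^{1/4}}{|k|}\ .
\]
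\end{thm}
\begin{proof}
See Sec.\;\ref{sec_proof_estimate}.
\end{proof}

The next three statements contain Theorems 5.7, 5.9 and 5.11 of \cite{C22}, with the constants corrected as in Remark \ref{rmk_constants}.

\begin{thm}
\label{thm_process}
Let $u$ be in $\R$ and $x$ in $E$. Under $\PP_x$, the process $u+N^{-1}Z_{B_N}(N^{\beta_\delta}\,\cdot)$ converges to $u+Z^\delta(\cdot)$ in the sense of finite-dimensional distributions.
\end{thm}
\begin{proof}
See Sec.\;\ref{sec_proof_process}.
\end{proof}

Let $f^0(\cdot,\cdot,i)$ belong to $\mathcal C_c^\infty(\R\times\T)$ for $i=1,2$, and let $\rho^0(u)=\sum_i\int_\T f^0(u,k,i)\,dk$. The solution $\rho_\delta$ of
\[
\partial_t\rho_\delta=\mathfrak L_\delta\rho_\delta\ ,\qquad\rho_\delta(0,\cdot)=\rho^0\ ,
\]
is given by $\widehat{\rho_\delta}(t,\xi)=e^{-t\psi_\delta(\xi)}\widehat{\rho^0}(\xi)$.

\begin{thm}
\label{thm_hydro}
Let $f_N$ solve Eq.\;\eqref{boltzmann} with field $B_N$ and initial datum $f^0(u/N,k,i)$. For $0<t_0\le T$,
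\[
\lim_{N\to\infty}\ \sup_{t\in[t_0,T]}\ \sup_{u\in\R}\ \sup_{(k,i)\in E}\ |k|\,\Big|f_N(N^{\beta_\delta}t,Nu,k,i)-\tfrac12\rho_\delta(t,u)\Big|=0\ .
\]
In particular, for all $t$ in $]0,T]$, $u$ in $\R$ and $1\le q<\infty$,
\[
\lim_{N\to\infty}\sum_{i=1}^2\int_\T\Big|f_N(N^{\beta_\delta}t,Nu,k,i)-\tfrac12\rho_\delta(t,u)\Big|^q\,dk=0\ .
\]
\end{thm}
\begin{proof}
See Sec.\;\ref{sec_proof_hydro}.
\end{proof}

\begin{thm}
\label{thm_interpolation}
Write $\tilde\rho_B$ for $\rho_{1/2}$. The following limits hold in $\mathcal C([0,T],\mathbb L^2(\R))$, the initial datum being $\rho^0$ in both cases.
\begin{itemize}
\item[i)] As $B\to0$, $\tilde\rho_B$ tends to the solution of $\partial_t\rho=-(8\gamma)^{-1/2}(-\Delta)^{3/4}\rho$.
\item[ii)] As $B\to\infty$, $\tilde\rho_B(B^{1/3}\cdot,\cdot)$ tends to the solution of $\partial_t\rho=-\frac13\gamma^{-2/3}(-\Delta)^{5/6}\rho$.
\end{itemize}
\end{thm}
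\begin{proof}
See Sec.\;\ref{sec_proof_interpolation}.
\end{proof}

\section{Proof of Theorems \ref{thm_estimate}, \ref{thm_process}, \ref{thm_hydro} and \ref{thm_interpolation}}
\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_estimate}}
\label{sec_proof_estimate}
Write $g(t)=S_t^{B,p}\phi$, $\Phi=\Phi_B(p)$ and $\varepsilon(t)=t^{-1/8}+|p|^{1/4}$. Note that $|g|\le1$.

\medskip\noindent
\textbf{Step 1: the time derivative is small.}
Given $M(t)=n$, the jumps of $M$ cut $[0,t]$ into intervals of lengths $tD_0,\dots,tD_n$, where $(D_0,\dots,D_n)$ is uniform on the unit simplex and independent of the chain $Y$. Therefore
\[
g(t,x)=\sum_{n\ge0}q_n(t)\,\E_x\big[e^{-\ii ptV_n}\phi(Y_n)\big]\ ,\qquad q_n(t)=e^{-8\gamma t}\frac{(8\gamma t)^n}{n!}\ ,\qquad V_n=\sum_{j=0}^nD_j\,c(Y_j)\ .
\]
The law of $(V_n,Y_n)$ does not depend on $t$, and $|V_n|\le1$. Moreover $q_n'(t)=q_n(t)(n-8\gamma t)/t$. The differentiated series converges locally uniformly in $t>0$. Since $M(t)$ has mean and variance $8\gamma t$, we get
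\begin{equation}
\label{derivative}
|\partial_tg(t,x)|\le\frac{\E|M(t)-8\gamma t|}t+|p|\le\sqrt{\frac{8\gamma}t}+|p|\ .
\end{equation}

\medskip\noindent
\textbf{Step 2: local equilibrium.}
Let
\[
h=\frac r{r+\ii pc}\ ,\qquad\text{so that}\quad|h|\le1\quad\text{and}\quad r|1-h|\le|p|\ .
\]
By Eq.\;\eqref{eq_g} we have $r|g-\Pi g|\le|\partial_tg|+|p|$. Thus, by Eq.\;\eqref{derivative}, the function $v=|g(t)-\Pi g(t)|+|1-h|$ satisfies $rv\lesssim\varepsilon(t)^4$. Since $v\le4$ and $k^4\lesssim r$, it follows that $v\lesssim\min(1,\varepsilon(t)^4/k^4)$. Hence
\begin{equation}
\label{local_eq}
|g(t,k,i)-\Pi g(t)|\lesssim\frac{\varepsilon(t)}{|k|}\qquad\text{and}\qquad\av{|g(t)-\Pi g(t)|}+\av{|1-h|}\lesssim\varepsilon(t)\ .
\end{equation}

\medskip\noindent
\textbf{Step 3: a scalar equation.}
Let $m(t)=\av{h\,g(t)}$. The second bound in Eq.\;\eqref{local_eq} gives, for every $t>0$,
\begin{equation}
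\label{m_close}
|m(t)-\Pi g(t)|+|m(0)-\av\phi|\lesssim\varepsilon(t)\ .
\end{equation}
Multiply Eq.\;\eqref{eq_g} by $h$ and average. Since $h(r+\ii pc)=r$,
\[
m'=\av{rh}\Pi g-\av{rg}=-\av{r(1-h)}\Pi g=-\Phi\,\Pi g\ .
\]
The last equality holds because the imaginary part of $r(1-h)$ is odd in $k$, while its real part is the integrand in Eq.\;\eqref{def_Phi}. So $m'+\Phi m=\Phi(m-\Pi g)$, and by Eq.\;\eqref{m_close}
\begin{equation}
\label{m_decay}
\big|m(t)-e^{-t\Phi}m(0)\big|\lesssim\int_0^t\Phi e^{-(t-\sigma)\Phi}\varepsilon(\sigma)\,d\sigma\le\frac2t\int_0^{t/2}\varepsilon(\sigma)\,d\sigma+\varepsilon(t/2)\lesssim\varepsilon(t)\ .
\end{equation}
Here we used that $\varepsilon$ decreases, and that the kernel $\Phi e^{-(t-\sigma)\Phi}$ is at most $1/(t-\sigma)$ and has integral at most $1$. The theorem follows by adding the first bound in Eq.\;\eqref{local_eq}, Eq.\;\eqref{m_close} and Eq.\;\eqref{m_decay}.\qed

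\subsection{Proof of Theorem \ref{thm_process}}
\label{sec_proof_process}
Write $U^{N,\xi}_t=S^{B_N,\,\xi/N}_{N^{\beta_\delta}t}$. Since $B_N\le B$, the constant $C$ of Theorem \ref{thm_estimate} does not depend on $N$. Hence, for $0<t_0\le t\le T$ and $|\phi|\le1$,
\begin{equation}
\label{scaled}
|k|\,\Big|U_t^{N,\xi}\phi(k,i)-e^{-t\psi_\delta(\xi)}\av\phi\Big|\le\eta_N(\xi)\ ,
\end{equation}
where
\[
\eta_N(\xi)=\min\Big\{1,\ C(N^{\beta_\delta}t_0)^{-1/8}+C|\xi/N|^{1/4}+T\big|N^{\beta_\delta}\Phi_{B_N}(\xi/N)-\psi_\delta(\xi)\big|\Big\}\ .
\]
By Proposition \ref{prop_rate}, $\eta_N(\xi)\to0$ for every $\xi$, whatever $t_0$ and $T$ are.

Suppose that $|\phi_N|\le1$ and that $\phi_N$ tends pointwise on $E$ to a constant $a$. Then $\av{\phi_N}\to a$. By Eq.\;\eqref{scaled}, for each $t>0$ the function $U_t^{N,\xi}\phi_N$ tends pointwise to the constant $e^{-t\psi_\delta(\xi)}a$, and it is again bounded by $1$.

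Now let $Z^N(t)=N^{-1}Z_{B_N}(N^{\beta_\delta}t)$. Take $0=\sigma_0<\sigma_1<\dots<\sigma_n$ and real numbers $\xi_1,\dots,\xi_n$. The Markov property, followed by $n$ applications of the previous paragraph, gives
\[
\E_x\Big[\prod_{j=1}^ne^{\ii\xi_j(Z^N(\sigma_j)-Z^N(\sigma_{j-1}))}\Big]=U^{N,\xi_1}_{\sigma_1-\sigma_0}\cdots U^{N,\xi_n}_{\sigma_n-\sigma_{n-1}}1\,(x)\ \longrightarrow\ \prod_{j=1}^ne^{-(\sigma_j-\sigma_{j-1})\psi_\delta(\xi_j)}\ .
\]
The limit is the characteristic function of the increments of $Z^\delta$. L\'evy's continuity theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{thm_hydro}}
\label{sec_proof_hydro}
Let $\phi_\xi(x)=\widehat{f^0}(\xi,x)$. The function $\xi\mapsto\sup_E|\phi_\xi|$ is integrable, and $\av{\phi_\xi}=\frac12\widehat{\rho^0}(\xi)$. By Eq.\;\eqref{dynkin} and Fourier inversion,
\[
f_N(N^{\beta_\delta}t,Nu,x)-\tfrac12\rho_\delta(t,u)=\frac1{2\pi}\int_\R e^{\ii\xi u}\Big(U_t^{N,\xi}\phi_\xi(x)-e^{-t\psi_\delta(\xi)}\av{\phi_\xi}\Big)\,d\xi\ .
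\]
By Eq.\;\eqref{scaled}, the supremum in the theorem is at most $\int_\R\eta_N(\xi)\sup_E|\phi_\xi|\,d\xi$. This tends to zero by dominated convergence. The second assertion follows because $|f_N|\le\sup|f^0|$.\qed

\subsection{Proof of Theorem \ref{thm_interpolation}}
\label{sec_proof_interpolation}
By item ii) of Proposition \ref{prop_rate}, $\Psi_B(\xi)\to(8\gamma)^{-1/2}|\xi|^{3/2}$ as $B\to0$, and $B^{1/3}\Psi_B(\xi)\to\frac13\gamma^{-2/3}|\xi|^{5/3}$ as $B\to\infty$. For $a,a'\ge0$ and $0\le t\le T$ we have $|e^{-ta}-e^{-ta'}|\le\min(1,T|a-a'|)$. Plancherel's identity and dominated convergence give both limits.\qed

\appendix

\section{Proof of Proposition \ref{prop_rate}}
\label{app_rate}
We may assume that $p$ and $\xi$ are not zero.

\medskip\noindent\textbf{Item i).}
Through Eq.\;\eqref{def_omega}, we regard $\Omega$, $\omega_i$ and
\[
r_i=\gamma s^2\omega_i/\Omega\ ,\qquad w_i=\gamma s\,\omega_i
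\]
as functions of $s$ in $]0,\infty[$. From $\omega_1+\omega_2=2\Omega$, $\omega_1\omega_2=s^2$ and $\omega_1^2+\omega_2^2=2s^2+B^2$ we get
\begin{equation}
\label{sums}
\sum_{i=1}^2\frac{r_i}{w_i^2+p^2}=\frac{2\gamma s^2(p^2+\gamma^2s^4)}{(p^2+\gamma^2s^4)^2+\gamma^2B^2p^2s^2}\ ,\qquad\sum_{i=1}^2\frac{r_i}{w_i^2}=\frac2{\gamma s^2}\ .
\end{equation}
The first identity and the substitution $s=y\sqrt{|p|/\gamma}$ show that
\begin{equation}
\label{Psi_integral}
\Psi_B(p)=\frac{p^2}{2\pi}\sum_{i=1}^2\int_0^\infty\frac{r_i}{w_i^2+p^2}\,ds\ .
\end{equation}
For $0<k<\frac12$ put $\chi=\cos(\pi k)=\sqrt{1-s^2/4}$. Then $c/r=\chi/w_i$ and $ds=2\pi\chi\,dk$, so that
\[
\Phi_B(p)=\frac{p^2}{2\pi}\sum_{i=1}^2\int_0^2\frac{r_i\,\chi}{w_i^2+p^2\chi^2}\,ds\ .
\]
Since $1-\chi\le1-\chi^2=s^2/4$,
\[
\left|\frac\chi{w_i^2+p^2\chi^2}-\frac1{w_i^2+p^2}\right|=\frac{(1-\chi)\,|p^2\chi-w_i^2|}{(w_i^2+p^2\chi^2)(w_i^2+p^2)}\le\frac{s^2}{4w_i^2}\ .
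\]
The second identity in Eq.\;\eqref{sums} now gives
\[
|\Phi_B(p)-\Psi_B(p)|\le\frac{p^2}{2\pi}\int_0^\infty\min\Big(\frac{s^2}4,1\Big)\frac{2}{\gamma s^2}\,ds=\frac{p^2}{\pi\gamma}\ .
\]

\medskip\noindent\textbf{Item ii).}
By monotone convergence, $F(b)\to\frac1\pi\int_0^\infty\frac{y^2}{1+y^4}\,dy=1/\sqrt8$ as $b\to0$. With $y=b^{1/3}z$,
\[
b^{1/3}F(b)=\frac1\pi\int_0^\infty\frac{z^2(b^{-4/3}+z^4)}{(b^{-4/3}+z^4)^2+z^2}\,dz\ \xrightarrow[b\to\infty]{}\ \frac1\pi\int_0^\infty\frac{z^4}{1+z^6}\,dz=\frac13\ ,
\]
because the integrand is at most $\min(z/2,z^{-2})$.

\medskip\noindent\textbf{Item iii).}
Since $\beta_\delta<2$, item i) gives
\[
N^{\beta_\delta}\Phi_{B_N}(\xi/N)=\frac{|\xi|^{3/2}}{\sqrt\gamma}\,N^{\beta_\delta-\frac32}\,F\Big(N^{\frac12-\delta}B\sqrt{\gamma/|\xi|}\Big)+o(1)\ .
\]
The exponent $\beta_\delta-\frac32$ equals $0$ if $\delta\ge\frac12$, and $\frac13(\frac12-\delta)$ otherwise. We conclude by item ii).\qed

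\section{Proof of Proposition \ref{prop_levy}}
\label{app_levy}
With $r_i$ and $w_i$ as in Appendix \ref{app_rate}, define
\begin{equation}
\label{def_nu}
\frac{d\nu_\delta}{dz}=
\begin{cases}
\dfrac1{4\pi}\,\Gamma(\tfrac52)\,\gamma^{-1/2}\,|z|^{-5/2}&\text{if }\delta>\frac12\ ,\\[8pt]
\displaystyle\frac1{4\pi}\sum_{i=1}^2\int_0^\infty r_i\,w_i\,e^{-w_i|z|}\,ds&\text{if }\delta=\frac12\ ,\\[14pt]
\dfrac1{6\pi}\,\Gamma(\tfrac83)\,\gamma^{-2/3}B^{-1/3}\,|z|^{-8/3}&\text{if }\delta<\frac12\ .
\end{cases}
\end{equation}
The formula for $\psi_\delta$ follows from Eq.\;\eqref{Psi_integral} and the classical integrals, valid for $0<\alpha<2$ and $w>0$,
\[
\int_\R\frac{1-\cos\xi z}{|z|^{1+\alpha}}\,dz=\frac{\pi|\xi|^\alpha}{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\ ,\qquad\int_\R(1-\cos\xi z)\,\frac w2e^{-w|z|}\,dz=\frac{\xi^2}{w^2+\xi^2}\ .
\]
Integrating it over $\xi$ in $[0,1]$ gives $\int(1-z^{-1}\sin z)\,d\nu_\delta(z)<\infty$. Hence $\int\min(1,z^2)\,d\nu_\delta(z)<\infty$, and $\nu_\delta$ is a L\'evy measure.\qed

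\medskip
The two remarks below are not needed for the proofs.

\begin{rmk}
\label{rmk_constants}
\upshape
We compare Eq.\;\eqref{def_nu} with the arXiv version of \cite{C22}. There the critical measure is built from the functions
\[
h_\pm(\varrho)=\frac1{4\pi}\int_0^{x_\pm(\varrho)}\Big(\frac12\pm\frac B{4\Omega}\Big)s^2\,ds\ ,\qquad g_\pm=-h_\pm'\qquad(\varrho>0)\ ,
\]
where $x_\pm(\varrho)$ is the value of $s$ at which $2\pi c/r$, with $\chi$ replaced by $1$, equals $\varrho$. The signs $+,-$ correspond to $i=1,2$. This condition reads $w_i=2\pi/\varrho$, that is
\begin{equation}
\label{threshold}
\Big(2\sqrt{x_\pm^2+B^2/4}\pm B\Big)x_\pm=\frac{4\pi}{\gamma\varrho}\ .
\end{equation}
As $w_i$ increases with $s$, we have $2\gamma h_\pm(\varrho)=\frac1{4\pi}\int_0^\infty r_i\mathbf 1_{\{w_i<2\pi/\varrho\}}\,ds$. Let $\tau$ be exponential with mean $1$. For $z>0$, Eq.\;\eqref{def_nu} gives $\nu_{1/2}(]z,\infty[)=2\gamma\,\E[(h_++h_-)(2\pi z/\tau)]$, and so
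\begin{equation}
\label{cane_form}
\frac{d\nu_{1/2}}{dz}=2\gamma\,\E\Big[\frac{2\pi}\tau\,(g_++g_-)\Big(\frac{2\pi z}\tau\Big)\Big]\ .
\end{equation}
This is the measure of \cite[Theorem 5.7]{C22}, except that Eq.\;\eqref{threshold} is printed there with $\pi$ for $4\pi$, and Eq.\;\eqref{cane_form} without the Jacobian $2\pi$. The same factor $4$ accounts for the stable regimes: the printed constants are $\kappa_0=4^{-3/2}/(4\pi)$ and $\kappa_\infty=4^{-5/3}/(6\pi)$, in place of $1/(4\pi)$ and $1/(6\pi)$. Finally, for $\delta<\frac12$ the factor $\E[\tau^{\beta_\delta}]$ should be $\Gamma(8/3)$, as it is in \cite[Remark 5.10]{C22}. The time scales, the exponents and the critical value of $\delta$ are unaffected.
\end{rmk}

\begin{rmk}
\upshape
The interpolating exponent is algebraic:
\[
F(b)=\frac{a^3}{3a^4-4}\ ,\qquad\text{where }a\ge\sqrt2\text{ solves }a^6-4a^2=b^2\ .
\]
Indeed, parity and the substitution $z=\ii y$ give $F(b)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{-z^2\,dz}{z^4-bz+1}$. Let $\mu_\pm=(a^2\pm b/a)/2$. These numbers are positive since $\mu_+\mu_-=1$, and
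\[
\frac{-z^2}{z^4-bz+1}=\frac{a^3}{3a^4-4}\left(\frac{z-b\mu_+/a^4}{z^2+az+\mu_+}-\frac{z-b\mu_-/a^4}{z^2-az+\mu_-}\right)\ .
\]
The poles in the left half plane are those of the first fraction in the bracket, and its residues add up to $1$. Closing the contour to the left gives the formula.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BB10} G.~Basile and A.~Bovier. Convergence of a kinetic equation to a fractional diffusion equation. \emph{Markov Process. Related Fields} 16 (2010), 15--44.

\bibitem{BOS10} G.~Basile, S.~Olla and H.~Spohn. Energy transport in stochastically perturbed lattice dynamics. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 171--203.

\bibitem{BMP11} N.~Ben Abdallah, A.~Mellet and M.~Puel. Anomalous diffusion limit for kinetic equations with degenerate collision frequency. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 2249--2262.

\bibitem{BM22} E.~Bouin and C.~Mouhot. Quantitative fluid approximation in transport theory: a unified approach. \emph{Probab. Math. Phys.} 3 (2022), 491--542.

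\bibitem{C22} G.~Cane. Superdiffusion transition for a phonon Boltzmann equation. arXiv:2201.03373 (2022).

\bibitem{CMT26} J.~A.~Ca\~nizo, S.~Mischler and N.~Tassi. Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach. arXiv:2605.24685 (2026).

\bibitem{Ch68} P.~R.~Chernoff. Note on product formulas for operator semigroups. \emph{J. Funct. Anal.} 2 (1968), 238--242.

\bibitem{DR78} R.~Durrett and S.~I.~Resnick. Functional limit theorems for dependent variables. \emph{Ann. Probab.} 6 (1978), 829--846.

\bibitem{JKO09} M.~Jara, T.~Komorowski and S.~Olla. Limit theorems for additive functionals of a Markov chain. \emph{Ann. Appl. Probab.} 19 (2009), 2270--2300.

\bibitem{J53} A.~Jensen. Markoff chains as an aid in the study of Markoff processes. \emph{Skand. Aktuarietidskr.} 36 (1953), 87--91.

\bibitem{K14} T.~Komorowski. Long time asymptotics of a degenerate linear kinetic transport equation. \emph{Kinet. Relat. Models} 7 (2014), 79--108.

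\bibitem{M10} A.~Mellet. Fractional diffusion limit for collisional kinetic equations: a moments method. \emph{Indiana Univ. Math. J.} 59 (2010), 1333--1360.

\bibitem{MMM11} A.~Mellet, S.~Mischler and C.~Mouhot. Fractional diffusion limit for collisional kinetic equations. \emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.

\bibitem{SSS19} K.~Saito, M.~Sasada and H.~Suda. $5/6$-superdiffusion of energy for coupled charged harmonic oscillators in a magnetic field. \emph{Comm. Math. Phys.} 372 (2019), 151--182.

\end{thebibliography}

\end{document}
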